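\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{pxfonts}
\usepackage{booktabs}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{problem}{section}

\newcommand{\BB}{\mathbb{B}_4}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Al}{{\boxdot}}
\newcommand{\Ev}{{\Diamonddot}}
\newcommand{\Nx}{{\odot}}
\newcommand{\Un}{\mathbin{\dot{\mathcal U}}}
\newcommand{\Rl}{\mathbin{\dot{\mathcal R}}}
\newcommand{\Sys}{\mathcal K}
\newcommand{\ind}[1]{\mathbf 1[#1]}
\newcommand{\frag}{\ensuremath{\mathrm{rLTL}(\Al,\Ev)}}

\begin{document}

\begin{abstract}
Robust Linear Temporal Logic (rLTL) has five truth values, and the verification procedure of Tabuada and Neider uses automata with about $5^n$ states for a formula with $n$ subformulas. They asked whether their bound is tight. We show that the answer depends on the temporal operators. For the fragment with always and eventually, which is the setting of their main theorem, $5^n$ can be replaced by $2^n$, with no restriction on negations or implications. For full rLTL the worst-case number of states is $\Theta(5^n)$, and under the Strong Exponential Time Hypothesis no model checking algorithm achieves a smaller base. We also show that the base $3$, known for a fragment with restricted implications, cannot be lowered, and that automata for the always--eventually fragment need base at least $5^{1/3}$.
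\end{abstract}

\title{The Cost of Verifying Robust Linear Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A specification in Linear Temporal Logic (LTL) is either satisfied or violated. Robust LTL, introduced by Tabuada and Neider~\cite{TN}, keeps the syntax of LTL and distinguishes four degrees of violation. An implication
\[
\Al p\Rightarrow\Al q
\]
then asks that the guarantee $q$ degrade no further than the assumption $p$ does. A designer who considers using this logic will want to know how much more expensive verification becomes.

For a formula with $n$ distinct subformulas, the textbook translation of LTL yields an automaton with $2^n$ states. The main theorem of~\cite[Theorems~4.7 and~4.9]{TN} concerns the fragment \frag, whose only temporal operators are always and eventually. It gives automata with $\mathcal O(5^n)$ states and a model checking algorithm with the same exponential factor. An extension to full rLTL is sketched there, and the tightness of the bounds is left open~\cite[Section~7]{TN}.

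\subsection*{Contributions}
Our first contribution lowers the base in the main theorem of~\cite{TN} from $5$ to $2$. Every \frag{} formula has a generalized B\"uchi automaton, with acceptance on transitions, that has at most $2^{n+2}$ states. A system $\Sys$ with $f$ acceptance sets can be checked against the formula in time
\[
\mathcal O\bigl((n+f)\cdot|\Sys|\cdot 2^n\bigr),
\]
which is the textbook bound for LTL (Theorem~\ref{thm:two}). The reason is that strings of unary temporal operators collapse, while the connectives placed between temporal operators correlate their values.

Our second contribution settles the question of tightness for the verification of full rLTL.
\begin{enumerate}
\item The worst-case number of states is $\Theta(5^n)$, already over five atomic propositions (Theorems~\ref{thm:five} and~\ref{thm:lower}).
\item Under the Strong Exponential Time Hypothesis (SETH), no algorithm, whether or not it uses automata, runs in time $(5-\varepsilon)^n\cdot|\Sys|^{\mathcal O(1)}$. Moreover, the product $|\Sys|\cdot5^n$ cannot be improved by a polynomial factor, whatever the polynomial relation between $|\Sys|$ and $5^n$ (Theorem~\ref{thm:seth}).
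\end{enumerate}
Both lower bounds hold with base $3$ for formulas without implications. For \frag{} we prove a lower bound of $5^{n/3-\mathcal O(\sqrt n)}$ states (Theorem~\ref{thm:fraglower}). The optimal base for automata for this fragment therefore lies between $1.709$ and $2$; we do not determine it exactly.

\subsection*{Related efforts}
The closest work is that of Anevlavis, Philippe, Neider, and Tabuada~\cite{APNT}. They restrict the antecedents of nested implications and obtain automata of size $\mathcal O(2^{n-\kappa}3^{\kappa})$, hence $\mathcal O(3^n)$, where $\kappa$ counts subformulas involving always and release. For unrestricted formulas, including those of \frag, the best earlier bound we know of is $\mathcal O(5^n)$. Neider, Weinert, and Zimmermann~\cite{NWZ} give exponential translations for extensions of rLTL. Mascle et al.~\cite{MNSTWZ} study monitors; their analysis of which verdicts can occur is related to our Lemmas~\ref{lem:one} and~\ref{lem:shapes}.

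Several of our tools are standard. The automaton of Section~\ref{sec:automata} is a tableau in the style of Vardi and Wolper~\cite{VW} and of~\cite{TN}, combined with the familiar device of guessing a position after which the word has reached its limit behavior. The lower bounds use fooling sets~\cite{Birget} and compare consecutive segments of a word by nested next operators, as Sistla and Clarke do~\cite{SC}. Encoding groups of Boolean variables by digits in a larger base follows Lokshtanov, Marx, and Saurabh~\cite{LMS}.

\section{Notation and Review of Robust Linear Temporal Logic}

We identify the truth values $0000\prec0001\prec0011\prec0111\prec1111$ of~\cite{TN} with the elements of $\BB=\{0,1,2,3,4\}$. We write $[a,b]$ for an interval of $\BB$, and $\ind{\cdot}$ for the indicator of a condition.

Formulas are built from atomic propositions $p\in\mathcal P$, the connectives $\neg,\land,\lor,\Rightarrow$, and the temporal operators $\Nx$ (next), $\Ev$ (eventually), $\Al$ (always), $\Un$ (until), and $\Rl$ (release). A formula is \emph{temporal} if its outermost operator is temporal. Throughout, $\cl(\varphi)$ is the set of subformulas of $\varphi$, $n=|\cl(\varphi)|$, and $k$ is the number of temporal subformulas.

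On a word $\sigma\in(2^{\mathcal P})^\omega$, a formula $\alpha$ defines the sequence of truth values $\alpha(i)=V(\sigma_{i..},\alpha)$, $i\in\mathbb N$. For $j\in[1,4]$, its \emph{level} $\alpha^j$ is the Boolean sequence that is true at $i$ when $\alpha(i)\ge j$.

\begin{definition}[rLTL semantics~\cite{TN}]
We have $p(i)=4$ if $p\in\sigma(i)$, and $p(i)=0$ otherwise. The connectives act pointwise: $\land$ is $\min$, $\lor$ is $\max$, and
\[
\neg a=\begin{cases}0&\text{if }a=4,\\4&\text{otherwise,}\end{cases}
\qquad
(a\Rightarrow b)=\begin{cases}4&\text{if }a\le b,\\b&\text{otherwise.}\end{cases}
\]
Moreover, $(\Nx\alpha)(i)=\alpha(i+1)$. In terms of the classical LTL operators, $(\alpha\Un\beta)^j=\alpha^j\mathbin{\mathcal U}\beta^j$ and
\begin{align*}
(\alpha\Rl\beta)^4&=\alpha^4\mathbin{\mathcal R}\beta^4,&
(\alpha\Rl\beta)^3&=\Diamond\alpha^3\lor\Diamond\Box\beta^3,\\
(\alpha\Rl\beta)^2&=\Diamond\alpha^2\lor\Box\Diamond\beta^2,&
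(\alpha\Rl\beta)^1&=\Diamond\alpha^1\lor\Diamond\beta^1.
\end{align*}
Finally, $\Ev\beta=4\Un\beta$ and $\Al\beta=0\Rl\beta$, where $4$ and $0$ denote constant sequences.
\end{definition}

Our generalized B\"uchi automata are nondeterministic and have acceptance sets of \emph{transitions}; a run is accepting if it uses each set infinitely often. Acceptance on states is a special case. A \emph{system} $\Sys$ is such an automaton, $|\Sys|$ is its number of states and transitions, and $f$ is its number of acceptance sets. Running times refer to a random access machine. For $B\subseteq\BB$, let $L_B(\varphi)=\{\sigma\mid V(\sigma,\varphi)\in B\}$.

\begin{problem}[Model checking]\label{prob:mc}
Given a formula $\varphi$, a system $\Sys$, and $B\subseteq\BB$, decide whether $L(\Sys)\subseteq L_B(\varphi)$.
\end{problem}

The choices $B=\{b\}$ and $B=[b,4]$ give the two model checking problems of~\cite{TN}.

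\section{From $\mathrm{r}$LTL to Generalized B\"uchi Automata}\label{sec:automata}

We give a new construction for two reasons. First, Section~\ref{sec:two} needs states that store only one value per temporal subformula. Second, the sketch for full rLTL in~\cite{TN} needs a modification. It certifies level $3$ of $\Al\beta$ by requiring that level $4$ eventually hold. This is correct in \frag, but on the word $\{p\}^\omega$ the formula $\Al(p\Rl q)$ has value $3$ forever. An additional certificate is needed, and the next lemma makes room for it. In this section we treat $\Ev$ and $\Al$ as instances of until and release.

\begin{lemma}\label{lem:one}
No formula takes the value $1$ infinitely often along a word.
\end{lemma}

\begin{proof}
We use structural induction. The connectives, next, and until cannot produce the value $1$ on a suffix on which their arguments avoid it. Suppose that $\alpha$ and $\beta$ avoid $1$ from position $i$ on and that $(\alpha\Rl\beta)(i)=1$. Since level $2$ fails at $i$, both $\alpha$ and $\beta$ are eventually $0$. Then so is $\alpha\Rl\beta$.
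\end{proof}

\subsection{Profiles and Expansion Rules}
Let $T$ be the set of temporal subformulas of $\varphi$. For $\psi\in T$, put $\hat\psi=\alpha$ if $\psi=\Nx\alpha$, and $\hat\psi=\psi$ otherwise. The \emph{profile} of a word $\sigma$ is the map $T\to\BB$, $\psi\mapsto V(\sigma,\hat\psi)$. A \emph{cover} is a set $Z\subseteq\BB^T$ that contains the profile of every word.

For a letter $a$ and $\mu\in\BB^T$, define $e=e_{a,\mu}\colon\cl(\varphi)\to\BB$ bottom-up. Atomic propositions are read from $a$, and connectives are evaluated according to the semantics. Temporal formulas follow these rules:
\begin{enumerate}[label=A\arabic*)]
\item If $\psi=\Nx\alpha$, then $e(\psi)=\mu(\psi)$.
\item If $\psi=\alpha\Un\beta$, then $e(\psi)=\max\{e(\beta),\min\{e(\alpha),\mu(\psi)\}\}$.
\item If $\psi=\alpha\Rl\beta$ and $w=\max\{e(\alpha),\mu(\psi)\}$, then $e(\psi)=3$ if $w=4$ and $e(\beta)<4$; $e(\psi)=1$ if $w=0$ and $e(\beta)>0$; and $e(\psi)=w$ otherwise.
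\end{enumerate}
Level by level, these are the classical expansion rules. Hence $e_{a,\mu}(\psi)=V(a\sigma,\psi)$ whenever $\mu$ is the profile of $\sigma$.

\subsection{The Automaton}

\begin{definition}[Automaton $\mathcal A_\varphi^B(Z)$]
Let $Z$ be a cover. The states are an initial state $q_0$, the \emph{early} states $\mu\in Z$, and the \emph{late} states $(\mu,P)$. In a late state, $\mu\in Z$ assigns $1$ to no release subformula, and $P$ is a set of release subformulas to which $\mu$ assigns $3$.

Let $a$ be a letter and let $s$ be a state $\mu$ or $(\mu,P)$. Put $e=e_{a,\mu}$ and $\nu(\psi)=e(\hat\psi)$ for $\psi\in T$. There is an $a$-transition to $s$
\begin{itemize}
\item from $q_0$, if $e(\varphi)\in B$;
\item from $\nu$, if $\nu\in Z$; and
\item from $(\nu,P)$, if $s=(\mu,P)$, the pair $(\nu,P)$ is a late state, and $e(\beta)\ge3$ for all $\alpha\Rl\beta\in P$.
\end{itemize}
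Transitions of the third kind are \emph{late}, and they form one acceptance set. Each condition below defines another one, consisting of the late transitions that satisfy it:
\begin{enumerate}[label=B\arabic*),ref=B\arabic*]
\item\label{b1} for $\psi=\alpha\Un\beta$ and $j\in[1,4]$: $e(\psi)<j$ or $e(\beta)\ge j$;
\item\label{b2} for $\psi=\alpha\Rl\beta$ and $j\in\{3,4\}$: $e(\psi)\ge j$ or $e(\beta)<j$;
\item\label{b3} for $\psi=\alpha\Rl\beta$: $e(\psi)\ne3$ or $e(\alpha)\ge3$ or $\psi\in P$;
\item\label{b4} for $\psi=\alpha\Rl\beta$: $e(\psi)<2$ or $e(\alpha)\ge2$ or $e(\beta)\ge2$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:correct}
The automaton $\mathcal A_\varphi^B(Z)$ accepts $L_B(\varphi)$. If no subformula can take the value $3$ infinitely often, this remains true after deleting all states with $P\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $\sigma\in L_B(\varphi)$. Let $P$ consist of the subformulas $\psi=\alpha\Rl\beta$ with $\psi(i)=3$ and $\beta(i)\ge3$ for all large $i$. Follow the profiles of the suffixes of $\sigma$, and switch to late states with this $P$ at a sufficiently large position. Lemma~\ref{lem:one} allows this. By the semantics, none of \ref{b1}, \ref{b2}, and \ref{b4} can fail at all large positions. If \ref{b3} did, then eventually $\psi=3$ and $\alpha<3$. This would force $\beta\ge3$ eventually and thus $\psi\in P$, a contradiction. So the run is accepting. Under the additional hypothesis of the lemma, it has $P=\emptyset$.

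Conversely, consider an accepting run on $\sigma$, and let $e_i$ be the map attached to its $i$-th transition. The target of this transition is the source of the next one, so it carries the map $\psi\mapsto e_{i+1}(\hat\psi)$. We prove $e_i(\psi)=\psi(i)$ for all $i$ by structural induction. This gives $V(\sigma,\varphi)=e_0(\varphi)\in B$.

Atomic propositions, connectives, and next are immediate. A Boolean solution of the expansion rule for $\alpha^j\mathbin{\mathcal U}\beta^j$ can be wrong only if, from some position on, it is true and $\beta^j$ is false. Condition~\ref{b1} excludes this. Dually, \ref{b2} shows that level $4$ of a release formula is correct.

Now let $\psi=\alpha\Rl\beta$ and $j\le3$. The guessed and the true level $j$ both satisfy $x(i)=\gamma(i)\lor x(i+1)$, where $\gamma=\alpha^j$ for $j\in\{2,3\}$ and $\gamma=\alpha^1\lor\beta^1$ for $j=1$. If $\gamma$ holds infinitely often, both are true everywhere. Otherwise both are eventually constant, and it suffices to compare their limits. Note that $e_i(\psi)\ne1$ on late transitions.
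\begin{itemize}
\item For $j=1$ the true limit is false. Since $\alpha$ and $\beta$ are eventually $0$, \ref{b4} gives $e_i(\psi)=0$ infinitely often.
\item For $j=2$ the true limit is $\Box\Diamond\beta^2$. If the guessed limit is true, \ref{b4} shows that $\beta^2$ holds infinitely often. If it is false, then eventually $e_i(\psi)=0$, and A3 forces $\beta(i)=0$.
\item For $j=3$ the true limit is $\Diamond\Box\beta^3$. If the guessed limit is false, \ref{b2} shows that $\beta^3$ fails infinitely often. If it is true, \ref{b3} leaves two possibilities. Either $\psi\in P$, and the late transitions enforce $\beta^3$; or $e_i(\psi)=4$ infinitely often, and then $\psi(i)=4$ infinitely often because level $4$ is correct.\qedhere
\end{itemize}
\end{proof}

\subsection{Model Checking}\label{ssec:mc}
To solve Problem~\ref{prob:mc}, we test the product of $\Sys$ with the automaton for $\BB\setminus B$ for emptiness. Suppose that this automaton has $N$ states, stored in a trie. A transition of $\Sys$ and a target state of the automaton give at most three transitions of the product, which can be computed in time $\mathcal O(n)$. Emptiness is decided by inspecting the strongly connected components~\cite{BK}. The total time is $\mathcal O((n+f)\cdot|\Sys|\cdot N)$.

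With $Z=\BB^T$ there are $5^k$ early states. There are also $5^k$ late states, since a release subformula has five options: $0$, $2$, $4$, and $3$ with or without membership in $P$. We obtain the following result.

\begin{theorem}\label{thm:five}
For every rLTL formula $\varphi$ and every $B\subseteq\BB$, the language $L_B(\varphi)$ has an automaton with at most $2\cdot5^k+1$ states and $4k+1$ acceptance sets. Problem~\ref{prob:mc} is decidable in time $\mathcal O((n+f)\cdot|\Sys|\cdot5^k)$.
\end{theorem}

\begin{remark}
If each state also records the last values of the at most $n-k$ atomic propositions of $\varphi$, acceptance can be placed on states, and there are still $\mathcal O(5^n)$ states. Alternatively, the usual counter turns any of our automata into an ordinary B\"uchi automaton at the cost of a factor $\mathcal O(n)$.
\end{remark}

\section{Model Checking \frag{} with Base Two}\label{sec:two}

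In this section $\varphi$ is an \frag{} formula. We construct a cover with at most $1.4\cdot2^n$ elements.

\subsection{The Sequences Produced by Always and Eventually}
Call a sequence $u\colon\mathbb N\to\BB$ \emph{admissible} if $u(i)$ is even for all large $i$. The operators of the logic act on sequences, and the connectives preserve admissibility. The \emph{type} of an admissible $u$ is the triple $(\Ev u(0),\Al u(0),\Al\Ev u(0))$.

\begin{lemma}\label{lem:shapes}
Let $u$ be admissible.
\begin{enumerate}[label=(\alph*)]
\item $\Ev u$ is nonincreasing and admissible. The sequence $\Al u$ lies in $1^*0^\omega$ if $u$ is eventually $0$, lies in $3^*4^\omega$ if $u$ is eventually $4$, and equals $2^\omega$ otherwise.
\item The pair $(\Ev u(0),\Al u(0))$ lies in the ten-element set
\[
\Pi=\{(0,0)\}\cup\bigl([1,4]\times\{1\}\bigr)\cup\bigl([2,4]\times\{2\}\bigr)\cup\{(4,3),(4,4)\}.
\]
\item There are at most $11$ types. Among eventually constant sequences, the type is determined by its first two entries.
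\item For every nonempty string $O$ of the operators $\Al$ and $\Ev$, the value $Ou(0)$ is determined by the type of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Ev u(i)=\sup_{\ell\ge i}u(\ell)$, whose limit $\limsup u$ is even. If $u$ is neither eventually $0$ nor eventually $4$, then $u\ge2$ infinitely often and $u\le2$ infinitely often, so $\Al u=2^\omega$. The rest of (a) and (b) follows directly from the semantics.

For (c), the third entry of the type is $\Al u(0)$ if $\Al u(0)\le1$, is $4$ if $\Al u(0)\ge3$, and is $\limsup u\in\{2,4\}$ if $\Al u(0)=2$. So only the pair $(4,2)$ has two extensions, and for eventually constant $u$ its extension is $2$.

For (d), part (a) gives $\Ev\Ev u=\Ev u$ and $\Al\Al u=\Al u$. It also shows that $\Ev\Al u$ is $\Al u$ with $3$ replaced by $4$, whence $\Al\Ev\Al u=\Ev\Al u$. Every string thus reduces to one of $\Ev$, $\Al$, $\Al\Ev$, $\Ev\Al$, $\Ev\Al\Ev$. The values of the last two are determined by those of $\Al$ and $\Al\Ev$.
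\end{proof}

In particular, all subformulas of $\varphi$ define admissible sequences. For admissible $u$, we call $\Ev u$ a \emph{$\Ev$-sequence} and $\Al u$ a \emph{$\Al$-sequence}. We shall use the following consequences of (a) without comment. A sequence $t$ of either kind is eventually constant, stays $0$ once it is $0$, and has limit $0$ if $t(0)\le1$. Moreover $\sup t=t(0)$, except that $\sup t=4$ for a $\Al$-sequence with $t(0)=3$. The limit of a $\Al$-sequence is determined by $t(0)$.

\subsection{Blocks}

\begin{definition}[Blocks]
A \emph{base} is a non-temporal formula $g$ such that $\Ev g$ or $\Al g$ lies in $\cl(\varphi)$. Its \emph{block} consists of $g$ and all subformulas of $\varphi$ obtained by prefixing temporal operators to $g$. In each block we choose a longest member as its \emph{top}; in the block $\{g,\Ev g,\Al g\}$ we choose $\Al g$.
\end{definition}

The blocks are disjoint and contain all temporal subformulas. For each top other than $\varphi$, choose one subformula of which it is an immediate argument. The chosen subformula is not temporal, because a top is a longest member of its block. If it is the base of a block $C$, we call the block of the top a \emph{child} of $C$. The blocks now form a forest in which each block has at most two children. Let $s(C)$ be the total number of formulas in $C$ and its descendants.

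Consider an assignment of values to the temporal members of $C$ and to the tops of its children. We call it \emph{consistent at $C$} if it gives the values at position $0$ for some choice of admissible sequences for the arguments of the base (for the base itself, if it is atomic). In this choice the top of a child must receive a $\Ev$-sequence or a $\Al$-sequence, according to its outermost operator.

Let $Z(C)$ be the set of assignments to the temporal members of $C$ and its descendants that are consistent at all these blocks. Let $Z$ be the product of the sets $Z(C)$ over the roots of the forest. Every profile is consistent at every block, so $Z$ is a cover.

\subsection{Counting Consistent Assignments}
Define the \emph{weight} of $v\in\BB$ at a block $C$ with top $t$ by
\[
x_C(v)=40\cdot2^{-s(C)}\cdot\bigl|\{\mu\in Z(C)\mid\mu(t)=v\}\bigr|,
\]
and let $x_C(I)=\sum_{v\in I}x_C(v)$. The factor $40$ only serves to keep the numbers below integral. We call $C$ \emph{light} if $x_C(\BB)\le40$, that is, if $|Z(C)|\le2^{s(C)}$. We call $C$ \emph{balanced} if $x_C(I)$ obeys the bound in Table~\ref{tab:bounds} for every initial or final interval $I$ of $\BB$.

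\begin{table}[ht]
\centering
\caption{Bounds on $x_C(I)$ for the intervals $I=[0,b]$ and $I=[b,4]$.}\label{tab:bounds}
\begin{tabular}{ccccccc}
\toprule
Top & $|I|=1$ & $|I|=2$ & $[0,2]$ & $[2,4]$ & $|I|=4$ & $[0,4]$\\
\midrule
$\Ev\alpha$ & 14 & 27 & 40 & 34 & 44 & 50\\
$\Al\alpha$ & 14 & 27 & 40 & 38 & 52 & 56\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:count}
Every block is light or balanced. In particular, $|Z(C)|\le1.4\cdot2^{s(C)}$.
\end{lemma}

\begin{proof}
We use induction on the forest. Let $C$ have base $g$; we use the same symbol for a formula and for the sequence it receives. A light child $C'$ contributes a factor of at most $2^{s(C')}$ to the count, which the normalization cancels. We may therefore disregard light children and treat their tops as arbitrary admissible sequences. The remaining children are balanced.

\smallskip
\noindent\emph{Case 1: at most one child remains.}
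Suppose first that there is such a child, with top $t$. For $a\in\BB$, we bound by $y_a$ the total weight of the values $t(0)$ that are compatible with $\Ev g(0)=a$. Similarly, $y'_a$ is a bound for $\Al g(0)=a$. Let $z$ denote the other argument of $g$.
\begin{itemize}
\item If $g$ is a conjunction, then $g\le t$, so $\Al g(0)\le\Ev g(0)\le\sup t$. Each of $\Ev g(0)=a$ and $\Al g(0)=a$ thus implies $t(0)\ge\min\{a,3\}$.
\item If $g$ is a disjunction or $g=(z\Rightarrow t)$, then $g\ge t$. For a $\Ev$-sequence $t$, the equality $\Ev g(0)=a$ implies $t(0)\le a$, and $\Al g(0)=0$ implies $t(0)=0$. For a $\Al$-sequence $t$ we have $\Al g\ge\Al t=t$. So each of $\Ev g(0)=a$ and $\Al g(0)=a$ implies $t(0)\le a$, and $\Ev g(0)=3$ implies $t(0)\le2$.
\item If $g=(t\Rightarrow z)$ or $g=\neg t$, then $g$ is eventually $4$ when $t(0)\le1$, and $g=4^\omega$ when $t(0)=0$. Also, $g$ can take the value $2$ or $3$ only if $\sup t\ge3$. Hence $\Ev g(0)\le1$ implies $t(0)\ge2$, and $\Ev g(0)\in\{2,3\}$ implies $t(0)\ge3$. Likewise $\Al g(0)\le2$ implies $t(0)\ge2$, and $\Al g(0)=3$ implies $t(0)\ge1$.
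\end{itemize}
Table~\ref{tab:bounds} now gives the vectors $y$ and $y'$ in Table~\ref{tab:vectors}. If no child remains, each assignment to $C$ contributes at most $40\cdot2^{-|C|}$ to the weight, so we put $y_a=y'_a=40$. The last column lists
\[
y''=(y_0,\ y_1+y_2+y_3+y_4,\ y_2+y_3+y_4,\ y_4,\ y_4),
\]
that is, $y''_b=\sum_{(a,b)\in\Pi}y_a$.

\begin{table}[ht]
\centering\footnotesize
\caption{The vectors used in Case 1.}\label{tab:vectors}
\begin{tabular}{lccc}
\toprule
 & $y$ & $y'$ & $y''$\\
\midrule
no child & $(40,40,40,40,40)$ & $(40,40,40,40,40)$ & $(40,160,120,40,40)$\\
$g\le t$ & $(56,52,38,27,27)$ & $(56,52,38,27,27)$ & $(56,144,92,27,27)$\\
$g\ge t=\Ev u$ & $(14,27,40,44,50)$ & $(14,50,50,50,50)$ & $(14,161,134,50,50)$\\
$g\ge t=\Al u$ & $(14,27,40,40,56)$ & $(14,27,40,52,56)$ & $(14,163,136,56,56)$\\
$t\Rightarrow z$, $\neg t$ & $(38,38,27,27,56)$ & $(38,38,38,52,56)$ & $(38,148,110,56,56)$\\
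\bottomrule
\end{tabular}
\end{table}

For $C=\{g,\Ev g\}$ we have $x_C\le y/4$ componentwise, and for $C=\{g,\Al g\}$ we have $x_C\le y'/4$. For $C=\{g,\Ev g,\Al g\}$ and $C=\{g,\Ev g,\Al\Ev g\}$, Lemma~\ref{lem:shapes}(b), applied to $g$ and to $\Ev g$ respectively, gives $x_C\le y''/8$. The largest interval sums in Table~\ref{tab:vectors}, in the column order of Table~\ref{tab:bounds}, are
\begin{align*}
y&\colon\ (56,108,146,136,173,200)\le4\cdot(14,27,40,34,44,50),\\
y'&\colon\ (56,108,146,150,200,222)\le4\cdot(14,27,40,38,52,56),\\
y''&\colon\ (56,200,320,248,411,425)\le8\cdot(14,27,40,38,52,56).
\end{align*}
So these four kinds of block are balanced.

The other blocks with three members are $\{g,\Ev g,\Ev\Ev g\}$, $\{g,\Al g,\Al\Al g\}$, and $\{g,\Al g,\Ev\Al g\}$. They admit at most five assignments, so $x_C(\BB)\le5\cdot56/8<40$. A larger block admits at most $11$ assignments by Lemma~\ref{lem:shapes}, so $x_C(\BB)\le11\cdot56/16<40$. All these blocks are light.

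\smallskip
\noindent\emph{Case 2: two children remain.}
We show that $C$ is light. Here $g=t_1\circ t_2$ for a binary connective $\circ$ and the tops $t_1,t_2$ of the children, so $g$ is eventually constant. Fix $v_1=t_1(0)$ and $v_2=t_2(0)$. This fixes $g(0)$, $\sup t_1$, and $\sup t_2$.

There are at most two possible values of $\Ev g(0)$. For $\lor$, the value is determined. For $\land$, it lies between $\min\{v_1,v_2\}$ and $\min\{\sup t_1,\sup t_2\}$, which differ by at most one. For $\Rightarrow$, it is $4$ or $\sup t_2$.

Next we find a bound $h(v_1,v_2)\ge2$ on the number of possible values of $\Al g(0)$. The values $0$ and $1$ are never both possible. Indeed, $g(0)>0$ excludes $0$. If $g(0)=0$, then either $g=0^\omega$, or $g$ is an implication with $t_2=0^\omega$ and $g\in0^+4^\omega$; this excludes $1$. We distinguish four situations.
\begin{enumerate}[label=(\roman*)]
\item \emph{Two $\Al$-sequences.} The limit of $g$ is determined, so we can take $h=2$.

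\item \emph{Two $\Ev$-sequences joined by $\land$ or $\lor$.} Then $g$ is nonincreasing, which excludes $3$. The value $4$ requires $g(0)=4$. We take $h=2+\ind{v_1=4}+\ind{v_2=4}$.

\item \emph{Two $\Ev$-sequences joined by $\Rightarrow$.} If $v_1\le1$, then $g$ has limit $4$ and only $3$ and $4$ are possible. In general, the value $2$ requires $v_1=4$ and $v_2\ge2$, and the value $4$ requires $v_1\le v_2$. We take $h=2+\ind{v_1,v_2\ge2}+\ind{v_1=v_2=4}$.

\item \emph{A $\Ev$-sequence $d$ and a $\Al$-sequence $w$, in either order.} We claim that the limit of $g$ is forced to be $4$, or else one of the values $3$ and $4$ is excluded. If $g(0)<4$, then $4$ is excluded, so let $g(0)=4$. For $d\Rightarrow w$ the limit is forced, since $d(0)\le w(0)$ implies $\lim d\le\lim w$. It is also forced for $d\lor w$ with $w(0)\ge3$ and for $w\Rightarrow d$ with $w(0)\le1$. There remain $d\land w$ with $w=4^\omega$, $d\lor w$ with $w$ nonincreasing, and $w\Rightarrow d$ with $w$ nondecreasing. In each of these $g$ is nonincreasing, which excludes $3$. This proves the claim.

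If the limit is forced, at most two values are possible. Otherwise $\Al g(0)$ is determined by $\lim g$, hence by $\lim d$, which is even and at most $d(0)$. We take $h=2+\ind{d(0)=4}$.
\end{enumerate}
Let $x_1,x_2$ be the weights at the children and $H=\sum_{v_1,v_2}x_1(v_1)x_2(v_2)h(v_1,v_2)$. In the four situations, Table~\ref{tab:bounds} bounds $H$ by
\begin{align*}
\text{(i)}\quad&2\cdot56^2=6272,&
\text{(ii)}\quad&2\cdot50^2+2\cdot14\cdot50=6400,\\
\text{(iii)}\quad&2\cdot50^2+34^2+14^2=6352,&
\text{(iv)}\quad&(2\cdot50+14)\cdot56=6384.
\end{align*}
Given $v_1$ and $v_2$, the block admits at most $h$ assignments if $|C|=2$. If $|C|\ge3$, it admits at most $2h$, by Lemma~\ref{lem:shapes}(c) and (d). In both cases $x_C(\BB)\le H/(4\cdot40)\le40$.
\end{proof}

\begin{theorem}\label{thm:two}
For every \frag{} formula $\varphi$ with $n$ subformulas and every $B\subseteq\BB$, the language $L_B(\varphi)$ has an automaton with at most $2^{n+2}$ states and $4k+1$ acceptance sets. For such formulas, Problem~\ref{prob:mc} is decidable in time
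\[
\mathcal O\bigl((n+f)\cdot|\Sys|\cdot2^n\bigr).
\]
\end{theorem}

\begin{proof}
Let $r$ be the number of subformulas that belong to no block. The top of a root is either $\varphi$ or an argument of one of these subformulas. Hence there are at most $2r+1$ roots. Since $1.4^2<2$, Lemma~\ref{lem:count} gives
\[
|Z|\le1.4^{2r+1}\cdot2^{n-r}\le1.4\cdot2^n.
\]
All subformulas define admissible sequences, so by Lemma~\ref{lem:correct} we only need late states with $P=\emptyset$. This leaves at most $2|Z|+1\le2^{n+2}$ states.

By Section~\ref{ssec:mc}, it remains to list $Z$ in time $\mathcal O(n2^n)$. The possible types of a base, given the values of the tops of its children, are recorded in a fixed finite table. We can therefore list $Z(C)$ from the lists of its children in time $\mathcal O(s(C)2^{s(C)})$. Blocks with the same value $s(C)=s$ have disjoint subtrees, so there are at most $n/s$ of them. Summing over $s\le n$ gives $\mathcal O(n2^n)$, which also suffices to form the product over the roots.
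\end{proof}

\section{Lower Bounds}

\subsection{A Five-Valued Input}
Atomic propositions take only two values, and by Lemma~\ref{lem:one} no formula takes all five infinitely often. On a finite prefix, however, a fixed formula can take any prescribed sequence of values. Let
\[
\delta=p_4\lor(p_3\land\Al p_3)\lor(p_2\land\Al p_2)\lor(p_1\land\Al p_1),
\qquad
\tau=\{p_1\}\bigl(\{p_3\}\{p_2,p_3\}\bigr)^\omega .
\]
The formula $\delta$ has $13$ subformulas. We say that a letter has \emph{digit} $d\ge1$ if it contains $p_d$ and no other $p_j$, and digit $0$ if it contains no $p_j$. A letter is \emph{marked} if it contains a further proposition $q$. If $w$ is finite, then on $w\tau$ the formula $\Al p_j$ has value $j$ at every position of $w$, for $j=1,2,3$. Hence $\delta$ has value $d$ at every position of $w$ with digit $d$.

For $m\ge1$, let $\chi=\Nx^m\delta$ and
\begin{align*}
\rho_m&=\Ev\bigl(q\land\neg(\chi\Rightarrow\delta)\bigr),\\
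\rho'_m&=\Ev\bigl((q\land\neg p_4)\land(\neg\neg\chi\lor(\neg p_1\land\chi))\bigr).
\end{align*}
These formulas have $m+18$ and $m+23$ subformulas. The first takes only the values $0$ and $4$, and the second contains no implication.

\begin{lemma}\label{lem:compare}
Let $w$ be a finite word with digits $d_0,d_1,\ldots$ whose last $m$ letters are unmarked. Then $V(w\tau,\rho_m)=0$ if and only if $d_{i+m}\le d_i$ for every marked position $i$. The same holds for $\rho'_m$ if all digits lie in $\{0,1,4\}$.
\end{lemma}

\begin{proof}
Each formula has value $0$ exactly when the argument of $\Ev$ is $0$ at every marked position $i$. There we have $\delta(i)=d_i$ and $\chi(i)=d_{i+m}$, which proves the claim for $\rho_m$. For $\rho'_m$, the argument is always $0$ if $d_i=4$. If $d_i=1$, it is $0$ exactly when $d_{i+m}\ne4$. If $d_i=0$, it is $0$ exactly when $d_{i+m}=0$.
\end{proof}

\subsection{The Size of Automata}
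The following form of the fooling set argument~\cite{Birget} applies to every acceptance condition that ignores finite prefixes of runs, including generalized B\"uchi, parity, Rabin, and Streett conditions.

\begin{lemma}\label{lem:fool}
Let $X$ be a finite partially ordered set. Suppose that finite words $u_x$ and infinite words $v_x$, $x\in X$, satisfy $u_xv_y\in L$ if and only if $x\le y$. Then every nondeterministic automaton for $L$ has at least $|X|$ states.
\end{lemma}

\begin{proof}
Fix an accepting run on each $u_xv_x$. If the runs for $x$ and $y$ are in the same state after $u_x$ and $u_y$, then $u_xv_y$ and $u_yv_x$ are both accepted, so $x=y$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $n\ge24$.
\begin{enumerate}
\item For every $b\in\BB$ there is an rLTL formula $\varphi$ with at most $n$ subformulas and five atomic propositions such that every nondeterministic automaton for $L_{\{b\}}(\varphi)$ has at least $5^{n-19}$ states. For $b\ge1$, the same is true of the language $L_{[0,b-1]}(\varphi)$ of violations, for a suitable such $\varphi$.
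\item There is an implication-free formula $\varphi$ with $n$ subformulas such that every nondeterministic automaton for $L_{\{0\}}(\varphi)$ has at least $3^{n-23}$ states.
\end{enumerate}
\end{theorem}

\begin{proof}
For $x\in\BB^m$, let $u_x$ spell the digits of $x$ with marked letters, and let $v_x$ spell them with unmarked letters and continue with $\tau$. By Lemma~\ref{lem:compare}, $V(u_xv_y,\rho_m)=0$ if and only if $y\le x$ componentwise. Lemma~\ref{lem:fool}, with the reversed order, gives $5^m$ states for $L_{\{0\}}(\rho_m)$. This language equals $L_{[0,b-1]}(\rho_m)$ for all $b\ge1$.

For $L_{\{b\}}$ with $b\in[1,3]$ use $\rho_m\lor\Al p_b$, and for $b=4$ use $\neg\rho_m$. On the words $u_xv_y$ these formulas have value $b$ exactly when $\rho_m$ has value $0$. Taking $m=n-19$ proves (1). For (2), use $\rho'_m$ with $m=n-23$ and $x\in\{0,1,4\}^m$.
\end{proof}

Theorems~\ref{thm:five} and~\ref{thm:lower} show that the worst-case number of states for full rLTL is $\Theta(5^n)$.

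\begin{remark}
Part (2) shows that the base in the bound $\mathcal O(3^n)$ of~\cite{APNT} cannot be lowered. The witness $\rho'_m$ has only three always operators, but it uses $\chi$ both inside and outside the scope of a negation. In a finer bound of the form $2^{n-\kappa}3^\kappa$, the parameter $\kappa$ must therefore count such shared subformulas too.
\end{remark}

Without next, we can still store one digit with three subformulas.

\begin{theorem}\label{thm:fraglower}
For every $r\ge1$ there is an \frag{} formula $\varphi$ with $n=3r^2+3r+17$ and $k=r^2+4$ such that every nondeterministic automaton for $L_{\{0\}}(\varphi)$ has at least
$5^{k-4}=5^{n/3-\mathcal O(\sqrt n)}$ states.
\end{theorem}

\begin{proof}
Take new propositions $a_1,\ldots,a_r,b_1,\ldots,b_r$, and let
\[
\gamma_{ij}=\Ev\bigl((\delta\land a_i)\land b_j\bigr),
\qquad
\varphi=\Ev\Bigl(q\land\neg\Bigl(\delta\Rightarrow\bigwedge_{i,j}\gamma_{ij}\Bigr)\Bigr).
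\]
This formula has the stated numbers of subformulas. To \emph{write $d$ to $(i,j)$} means to output an unmarked letter with digit $d$ that contains $a_i$, $b_j$, and no other new proposition. A \emph{test for $d$} is a marked letter with digit $d$ and no new proposition. Consider a finite sequence of writes and tests followed by $\tau$. At a test, the value of $\gamma_{ij}$ is the largest digit written to $(i,j)$ later on, or $0$ if there is none. The formula $\varphi$ has value $0$ exactly when, at each test for $d$, all $\gamma_{ij}$ have value at least $d$.

For $x\in\BB^{r\times r}$, let $v_x$ write $x_{ij}$ to every $(i,j)$ and continue with $\tau$. Let $u_x$ consist of four rounds, for $d=4,3,2,1$ in this order. Round $d$ is a test for $d$, followed by writing $4$ to every $(i,j)$ with $x_{ij}=d-1$. At the test for $d$ in $u_xv_y$, the value of $\gamma_{ij}$ is $4$ if $x_{ij}<d$, and is $y_{ij}$ otherwise. Hence $V(u_xv_y,\varphi)=0$ if and only if $x\le y$ componentwise. Lemma~\ref{lem:fool} gives $5^{r^2}$ states.
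\end{proof}

\subsection{The Time Needed for Model Checking}
Lower bounds for automata do not exclude faster algorithms of another kind. To exclude these we assume SETH~\cite{IP}: there is no $\theta<1$ such that, for every fixed clause width, satisfiability of CNF formulas with $N$ variables can be decided in time $\mathcal O(2^{\theta N})$.

\begin{theorem}\label{thm:seth}
Assume SETH, and let $\lambda>0$ and $0<\varepsilon<1$. No algorithm solves Problem~\ref{prob:mc} in time $\mathcal O(5^{(1+\lambda-\varepsilon)n})$ on all instances with $|\Sys|\le5^{\lambda n}$. Nor does any algorithm solve it in time $(5-\varepsilon)^n\cdot|\Sys|^{\mathcal O(1)}$. Both claims hold already for $B=[1,4]$, $f=1$, and five atomic propositions. They hold with $3$ in place of $5$ for implication-free formulas.
\end{theorem}

\begin{proof}
Let $D=\BB$, or $D=\{0,1,4\}$ in the implication-free case, and put $c=|D|$. The second claim follows from the first by taking $\lambda$ sufficiently small. For the first, choose a rational $\lambda'\in(0,\lambda)$ and an integer $r\ge1$ such that, with $h=\lfloor r\log_2c\rfloor$,
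\[
\theta=\frac{1+\lambda-\varepsilon}{1+\lambda'}\cdot\frac{r\log_2c}{h}<1 .
\]
Fix a surjection $D^r\to\{0,1\}^h$.

Consider a CNF formula of fixed width with $N$ variables and $M=N^{\mathcal O(1)}$ clauses, where $N$ is large. Let $t=\lceil N/((1+\lambda')h)\rceil$ and $m=rt$. Call $ht$ of the variables \emph{inner} and the others \emph{outer}. Applying the surjection to consecutive groups of $r$ digits maps $D^m$ onto the set of assignments to the inner variables. There are at most $\lambda'N/(1+\lambda')\le\lambda'ht$ outer variables, so they have at most $c^{\lambda'm}$ assignments.

The system $\Sys$ first chooses an assignment to the outer variables and an integer $s$ with $0\le s\le4m$. It then outputs words $x^1,\ldots,x^M\in D^m$, with the letters of all but the last word marked, followed by $\tau$. Along the way it checks that the digits of each $x^j$ sum to $s$, and that $x^j$ together with the outer assignment satisfies the $j$-th clause. Its accepting transitions are those that produce $\tau$.

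Besides the initial choices, a state records the position, the partial sum, the digits of the current group, and whether the current clause is already satisfied. Hence $|\Sys|\le c^{\lambda'm}m^{\mathcal O(1)}\le c^{\lambda m}$ for large $N$, and $\Sys$ can be built in time $2^{\lambda'N/(1+\lambda')}N^{\mathcal O(1)}$.

Let $\varphi$ be $\rho_m$ or $\rho'_m$, respectively. By Lemma~\ref{lem:compare}, a word of $\Sys$ has value $0$ exactly when $x^1\ge x^2\ge\cdots\ge x^M$ componentwise. As the digit sums agree, this means that all $x^j$ are equal. Thus $L(\Sys)\not\subseteq L_{[1,4]}(\varphi)$ if and only if the CNF formula is satisfiable. Since $n=m+\mathcal O(1)$, an algorithm as in the statement would decide this in time $\mathcal O(c^{(1+\lambda-\varepsilon)m})=\mathcal O(2^{\theta N})$. Neither $\theta$ nor $\lambda'$ depends on the clause width, so SETH would fail.
\end{proof}

\section{Discussion}

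For verification, the question of Tabuada and Neider has two answers. In \frag, arbitrary specifications can be checked within the textbook bound for LTL. In full rLTL, each next operator can be made to store a five-valued digit, and the base $5$ is optimal. This holds unconditionally for automata and under SETH for running time. The lower bounds use only next, always, and eventually.

The exact base for automata for \frag{} remains open between $5^{1/3}$ and $2$. Our upper bound counts all locally consistent assignments, including those that no prefix can tell apart. Taking this redundancy into account may lead to a smaller base. We have not addressed the corresponding question for synthesis.

\end{document}
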